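\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\dSet{\mathrm{dSet}}
\newcommand\sSet{\mathrm{sSet}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Ho{\mathrm{Ho}}
\newcommand\id{\mathrm{id}}
\newcommand\E{\mathcal{E}}
\newcommand\M{\mathcal{M}}
\newcommand\N{\mathcal{N}}

\title{A short proof that fully Kan dendroidal sets model connective spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ba\v{s}i\'c and Nikolaus proved that the dendroidal sets with fillers for all horns are the fibrant objects of a model structure which is Quillen equivalent to connective spectra. We give a short proof from the same starting point, Heuts' covariant model structure. The shuffles of trees and the anodyne filtrations of earlier proofs are replaced by the shear map of an $H$-space and one application of the two-out-of-three property.
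\end{abstract}

\section{Introduction}

Dendroidal sets, due to Moerdijk and Weiss \cite{MW07}, are presheaves on a category of trees. Trees have horns of several kinds, and different filling conditions give different homotopy theories. The inner horns lead to the Cisinski--Moerdijk model structure, which describes $\infty$-operads \cite{CM11}. Adding the horns at the leaves leads to Heuts' covariant model structure, which describes $E_\infty$-spaces \cite{Heu11a,Heu11b}. The remaining horns are the root horns, and a dendroidal set which fills these as well is called fully Kan. The purpose of this paper is to reprove the main theorem of Ba\v{s}i\'c and Nikolaus \cite{BN14}.

\begin{thm*}[Theorems \ref{formal}, \ref{fibrant} and \ref{equivalence}]
The Cisinski--Moerdijk model structure has a left Bousfield localization, the \emph{stable model structure}, whose fibrant objects are exactly the fully Kan dendroidal sets. It is Quillen equivalent to group-like $E_\infty$-spaces, and hence to connective spectra.
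\end{thm*}

We also recover the formal properties established in \cite{BN14} and the description of weak equivalences between fibrant objects.

As in \cite{BN14}, we take from Heuts the covariant model structure and its equivalence with $E_\infty$-spaces, and we localize at a root horn $s$ of the binary corolla. The difficulty is to show that the local objects are the fully Kan ones. In \cite[Sections 6--8]{BN14} this is done by filtering tensor products of trees and passing through two auxiliary families of horns. Ba\v{s}i\'c \cite{Bas15,Bas18} later constructed the model structure without the covariant one, using a general theory of anodyne extensions and a pushout-product theorem for root horns. The structure also appears, as the Picard model structure, in the book of Heuts and Moerdijk \cite[Chapter 9]{HM22}.\footnote{We describe that account from memory. It too relies on the behaviour of root horns under tensor products. We cannot exclude that it also contains a cancellation argument close to the one in Section \ref{partII}.} Boavida de Brito and Moerdijk \cite{BM17} give another route to spectra, through $\Gamma$-spaces.

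Our identification of the fibrant objects uses no tensor products and no filtrations. It consists of two observations.
\begin{enumerate}
\item The corollas of a covariantly fibrant dendroidal set make its underlying space an $H$-space, and their root horns induce shear maps. So locality with respect to all these horns is decided on $\pi_0$, where it only asks for inverses.
\item Two horns of a tree whose missing faces share a face differ by horns of smaller trees. A tree with at least two vertices has at most one root horn, so by induction this horn can be exchanged for one which is already a covariant equivalence.
\end{enumerate}
In the comparison with $E_\infty$-spaces, a naturality argument then replaces the computation of the straightening of a corolla.

The ingredients have precedents. The shear criterion is classical \cite[III.4]{Whi78}, and it is used in \cite[Lemma 5.2]{BN14} on the side of $E_\infty$-spaces. Our point is that it can be applied earlier, to identify the fibrant objects. That fillers for $s$ provide inverses is noted for nerves of operads in \cite[Proposition 3.3]{BN14}. Cancellation arguments for horns are familiar from the comparison of inner horns with Segal cores \cite{CM13a}.

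\section{Trees, horns and model structures}

This section fixes notation and states the general results we use. Let $\Omega$ be the category of finite rooted trees, in which vertices without inputs are allowed, and let $\dSet$ be its presheaf category. We write $\Omega[T]$ for the presheaf represented by $T$, and $\eta$ for the one represented by a single edge. The corolla $C_n$ has one vertex and $n\geq 0$ leaves. The inclusion of the linear trees gives an adjunction $i_!\colon\sSet\rightleftarrows\dSet : i^*$.

A tree $T$ with at least two vertices has a \emph{face} $\partial_eT$ for each inner edge $e$, obtained by contracting $e$. It also has a face $\partial_vT$ for each \emph{outer vertex} $v$, that is, each vertex attached to exactly one inner edge. This face is obtained by deleting $v$ and its other edges. The faces of a corolla are its edges. A \emph{subface of codimension $k$} is a subobject of $T$ reached by passing $k\geq0$ times to a face. It has $k$ vertices fewer than $T$.

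We need two standard facts \cite{MW07,Moe10}. First, each subface arises from a unique subtree by contracting a set of inner edges. Second, each morphism of $\Omega$ is a split epimorphism followed by the inclusion of a subface. Hence the subobjects of $\Omega[T]$ correspond to the downward closed sets of subfaces of $T$. These subobjects are normal, and the inclusions between them are normal monomorphisms.

\begin{definition}
For a face $P$ of $T$, the \emph{horn} $\Lambda^P[T]\subset\Omega[T]$ is the union of the faces other than $P$. It is an \emph{inner horn} if $P=\partial_eT$, and a \emph{root horn} if $P$ does not contain the root edge of $T$. A dendroidal set $D$ \emph{fills} a horn if every map $\Lambda^P[T]\to D$ extends to $\Omega[T]$. It is a \emph{dendroidal Kan complex} if it fills every horn which is not a root horn.
\end{definition}

Thus $C_n$ has $n$ root horns, and its remaining horn is the disjoint union of its leaves. A tree with at least two vertices has at most one root horn, namely the one omitting $\partial_uT$ when the root vertex $u$ is outer.

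\begin{thm}[Cisinski--Moerdijk {\cite[Theorem 2.4]{CM11}}]\label{CM}
The normal monomorphisms, which are generated by the boundary inclusions $\partial\Omega[T]\to\Omega[T]$, are the cofibrations of a model structure on $\dSet$ whose fibrant objects are those filling all inner horns. A map $f$ between fibrant objects is a fibration if and only if it has the right lifting property for inner horns and $i^*f$ induces an isofibration of homotopy categories.
\end{thm}

\begin{thm}[Heuts {\cite{Heu11a}, \cite[Sections 2 and 4]{Heu11b}}]\label{covariant}
This model structure has a left proper, combinatorial, simplicial\footnote{The tensor product of dendroidal sets is not associative up to isomorphism; see the erratum to \cite{CM11}, and \cite{HHM16}. For model structures on $\dSet$, ``simplicial'' therefore means that $(D,Z)\mapsto D\otimes i_!Z$ satisfies the pushout-product axiom for the Kan--Quillen model structure. This property enters only in Theorem \ref{formal}.} left Bousfield localization, the \emph{covariant model structure}, whose fibrant objects are the dendroidal Kan complexes. In it, every horn inclusion other than a root horn is a trivial cofibration. A map $f$ of dendroidal Kan complexes is a covariant equivalence if and only if $i^*f$ is a homotopy equivalence of Kan complexes.
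\end{thm}

A published account is \cite[Chapter 9]{HM22}.

In a model category we write $\Map(A,Z)$ for the homotopy function complex \cite[Chapter 17]{Hir03}. It is a Kan complex, functorial and homotopy invariant in both variables. Its set of components is the set $[A,Z]$ of morphisms in the homotopy category, and $\Map(-,Z)$ takes coproducts of cofibrant objects to products. For dendroidal sets, $\Map$ and $[-,-]$ always refer to the covariant model structure.

\begin{thm}[{\cite[Theorem 4.7]{Bar10}, \cite[Chapter 3, in particular Theorem 3.3.20]{Hir03}}]\label{localization}
Let $\M$ and $\N$ be left proper combinatorial model categories, and let $f$ be a map between cofibrant objects of $\M$. Call $Z\in\M$ \emph{$f$-local} if it is fibrant and $\Map(f,Z)$ is a weak equivalence.
\begin{enumerate}
\item There is a left proper combinatorial model structure $\M_f$ with the cofibrations of $\M$, in which $g$ is a weak equivalence if and only if $\Map(g,Z)$ is one for every $f$-local $Z$. Its fibrant objects are the $f$-local ones. Between these, $\M_f$ and $\M$ have the same weak equivalences and the same fibrations.
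\item A Quillen equivalence $L\colon\M\rightleftarrows\N:R$ is also a Quillen equivalence between $\M_f$ and $\N_{Lf}$. A fibrant $Y\in\N$ is $Lf$-local if and only if $RY$ is $f$-local.
\end{enumerate}
\end{thm}

\section{Fully Kan and group-like dendroidal sets}

\begin{definition}[{\cite{BN14}}]
A dendroidal set is \emph{fully Kan} if it fills every horn.
\end{definition}

We will compare this condition with an algebraic one. Let $D$ be a dendroidal Kan complex and put $X=\Map(\eta,D)$. Each edge of a tree $T$ gives an evaluation map $\Map(\Omega[T],D)\to X$. The inclusion of the leaves of a corolla is a covariant equivalence. So for $n\geq0$ we obtain a morphism
\[
\mu_n\colon\quad X^n\xleftarrow[\ \simeq\ ]{\ \text{leaves}\ }\Map(\Omega[C_n],D)\xrightarrow{\ \text{root}\ }X
\]
in $\Ho(\sSet)$, natural in $D$.

\begin{lemma}\label{monoid}
The maps $\mu_2$ and $\mu_0$ make $X$ a commutative monoid in $\Ho(\sSet)$, and $\mu_n$ is its $n$-fold product.
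\end{lemma}

\begin{proof}
Every permutation of the leaves extends to an automorphism of $C_n$, so $\mu_n$ is symmetric. The degeneracy $\Omega[C_1]\to\eta$ induces a common section of the two evaluation maps of $C_1$, so $\mu_1=\id$. We claim that
\begin{equation}\label{graft}
\mu_{m+1}=\mu_2\circ(\id\times\mu_m)\qquad\text{for all }m\geq0.
\end{equation}
Let $T$ be obtained by grafting $U=C_m$ onto a leaf $e$ of $V=C_2$. The faces of $T$ are $U$, $V$ and $\partial_eT\cong C_{m+1}$. Consider the inclusions
\[
\coprod_{\text{leaves of }T}\eta\ \subset\ \Omega[\partial_eT]\ \subset\ \Omega[\partial_eT]\cup\Omega[U]=\Lambda^V[T]\ \subset\ \Omega[T].
\]
The first is the leaf inclusion of $\partial_eT$, the second is a pushout of the leaf inclusion of $U$, and the third is a horn other than a root horn. So all three are covariant equivalences, and evaluation at the leaves identifies $\Map(\Omega[T],D)$ with $X^{m+1}$. Now compute evaluation at the root. Restricting to $\partial_eT$ gives the left side of \eqref{graft}, and restricting to $U$ and $V$ gives the right side.

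For $m=0$, equation \eqref{graft} is the unit law. For $m=2$, together with the symmetry of $\mu_3$ and $\mu_2$, it gives $x(yz)=z(xy)=(xy)z$. The last assertion follows from \eqref{graft} by induction.
\end{proof}

\begin{definition}
A dendroidal Kan complex $D$ is \emph{group-like} if the commutative monoid $\pi_0D:=[\eta,D]=\pi_0X$ is a group.
\end{definition}

\section{The stable model structure}

Denote the leaves of $C_2$ by $a,b$ and its root by $c$. Let
\[
s\colon\Lambda^b[C_2]=\eta_a\sqcup\eta_c\longrightarrow\Omega[C_2]
\]
be the root horn omitting $b$.

\begin{definition}[{\cite{BN14}}]
Localizing the covariant model structure at $s$, as in Theorem \ref{localization}, gives the \emph{stable model structure}.
\end{definition}

\begin{thm}\label{formal}
\begin{enumerate}
\item The stable model structure is a left Bousfield localization of the Cisinski--Moerdijk model structure. It is left proper, combinatorial, tractable and simplicial.
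\item The functor $i_!$ is left Quillen from the Kan--Quillen model structure to the stable one.
\item A map $f$ of stably fibrant dendroidal sets is a stable equivalence if and only if $i^*f$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
The generating cofibrations have cofibrant domains. Hence the generating trivial cofibrations can be chosen with cofibrant domains too \cite[Corollary 2.7]{Bar10}, which is tractability.

For normal $A$, the functor $A\otimes i_!(-)$ is left Quillen for the covariant model structure, and so for the stable one. The case $A=\eta$ is (2). A stable trivial cofibration $A\to B$ of normal objects induces a transformation between two such functors. It is a stable equivalence at $\Delta[0]$, hence at every simplicial set. By two-out-of-three, the pushout-product of $A\to B$ with a monomorphism of simplicial sets is a stable equivalence. In view of tractability, this is the only case of the pushout-product axiom which is not inherited from the covariant structure.

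Everything else is contained in Theorems \ref{covariant} and \ref{localization}(1).
\end{proof}

The substantial statement is the description of the fibrant objects.

\begin{thm}\label{fibrant}
The following conditions on a dendroidal set $D$ are equivalent.
\begin{enumerate}
\item\label{c1} $D$ is stably fibrant.
\item\label{c2} $D$ is a dendroidal Kan complex and fills the horn $s$.
\item\label{c3} $D$ is a group-like dendroidal Kan complex.
\item\label{c4} $D$ is fully Kan.
\end{enumerate}
\end{thm}

The proof occupies the last two sections, which are independent of Section \ref{sec:equivalence}. Proposition \ref{prop1} shows that \eqref{c1}, \eqref{c2} and \eqref{c3} are equivalent. Proposition \ref{prop2} shows that \eqref{c1} implies \eqref{c4}, and \eqref{c4} implies \eqref{c2} by definition.

\begin{remark}
Theorem 4.6 of \cite{BN14} lists two further conditions. Each asks that a dendroidal Kan complex fill a certain family of root horns of ``extended corollas''. Both families contain $s$. So these conditions lie between \eqref{c4} and \eqref{c2}, and are covered as well.
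\end{remark}

\section{Comparison with connective spectra}\label{sec:equivalence}

Choose a trivial fibration $\E\to *$ with $\E$ normal and $i^*\E=\Delta[0]$. One is obtained by applying the small object argument to $\eta\to *$ and the boundary inclusions of the non-linear trees. The simplicial operad $hc\tau_d(\E)$ associated with $\E$ is a cofibrant $E_\infty$-operad \cite{CM13b}. By an \emph{$E_\infty$-space} we mean an algebra $Y$ over it in simplicial sets. The set $\pi_0Y$ is a commutative monoid, which we write additively, and $Y$ is \emph{group-like} if this monoid is a group. For the free $E_\infty$-space on $k$ points the monoid is $\mathbb N^k$.

The $E_\infty$-spaces form a left proper, combinatorial, simplicial model category, with weak equivalences and fibrations detected in $\sSet$; see \cite{Spi01} and \cite[Theorem 3.1]{Heu11b}.

\begin{thm}[Heuts {\cite{Heu11a}, \cite[Theorem 3.2 and Section 4]{Heu11b}}]\label{straightening}
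For the covariant model structure there is a Quillen equivalence
\[
L\colon\dSet\rightleftarrows E_\infty\text{-spaces}:R
\]
such that $L\eta$ is the free $E_\infty$-space on one point.
\end{thm}

Heuts states this as a span of left Quillen equivalences out of $\dSet_{/\E}$, consisting of the forgetful functor and the straightening functor $St$. As in \cite{BN14}, one makes it a single adjunction by setting $LD=St(D\times\E)$. To see that this works, note that all objects over $\E$ are cofibrant, so the forgetful functor reflects weak equivalences. Since $D\times\E\to D$ is a trivial fibration, the right Quillen equivalence $-\times\E$ preserves all weak equivalences. It also preserves cofibrations and has a right adjoint, so it is a left Quillen equivalence too. Finally $\eta\times\E=\eta$, and $St(\eta)$ is free on one point by definition.

We use nothing about $L$ and $R$ beyond the statement of Theorem \ref{straightening}.

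\begin{lemma}\label{components}
For every fibrant $E_\infty$-space $Y$, the monoids $\pi_0RY$ and $\pi_0Y$ are isomorphic.
\end{lemma}

\begin{proof}
There is a natural bijection $[\eta,RY]\cong[L\eta,Y]\cong\pi_0Y$. It carries the monoid structure of Lemma \ref{monoid} to a monoid structure $(\star,\varepsilon)$ on $\pi_0Y$, natural in $Y$. We show that this structure is $(+,0)$.

Let $F_k$ be a fibrant replacement, by a trivial cofibration, of the free $E_\infty$-space on $k$ points. Any $k$ elements of $\pi_0Y$ are the images of the generators of $\pi_0F_k=\mathbb N^k$ under some map $F_k\to Y$. Naturality for $k=0$ gives $\varepsilon=0$. Naturality for $k=2$ gives $x\star y=px+qy$, with $p,q\in\mathbb N$ independent of $Y$, $x$ and $y$. In $\pi_0F_1=\mathbb N$ the unit laws now read $1=1\star0=p$ and $1=0\star1=q$.
\end{proof}

\begin{thm}\label{equivalence}
The model category of $E_\infty$-spaces has a left proper, combinatorial left Bousfield localization, the \emph{group-completion model structure}, whose fibrant objects are the fibrant group-like $E_\infty$-spaces. The pair $(L,R)$ is a Quillen equivalence between the stable and the group-completion model structures. Consequently the stable model structure is Quillen equivalent to connective spectra.
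\end{thm}

\begin{proof}
Localize $E_\infty$-spaces at $Ls$. By Theorem \ref{localization}(2), the pair $(L,R)$ is a Quillen equivalence from the stable model structure to this localization, and a fibrant $Y$ is local if and only if $RY$ is stably fibrant. By Theorem \ref{fibrant} the latter means that $\pi_0RY$ is a group. By Lemma \ref{components} this holds if and only if $Y$ is group-like.

The localization therefore presents the $\infty$-category of group-like $E_\infty$-spaces. By the recognition principle, this is equivalent to the $\infty$-category of connective spectra \cite{May74}, \cite[Remark 5.2.6.26]{HA}. Two combinatorial simplicial model categories which present equivalent $\infty$-categories are joined by a chain of Quillen equivalences \cite[Remark A.3.7.7]{HTT}. So we obtain such a chain to any model of this kind for connective spectra, for instance to $\Gamma$-spaces with the stable model structure.
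\end{proof}

\section{Proof of Theorem \ref{fibrant}, part I: corollas}\label{partI}

\begin{proposition}\label{prop1}
The following conditions on a dendroidal Kan complex $D$ are equivalent.
\begin{enumerate}
\item[(a)] $D$ is stably fibrant.
\item[(b)] $D$ fills the horn $s$.
\item[(c)] $D$ is group-like.
\item[(d)] $\Map(j,D)$ is a weak equivalence for every root horn inclusion $j$ of a corolla.
\end{enumerate}
In particular, the root horn inclusions of corollas are stable equivalences.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The map $s$ is a stable trivial cofibration.

(b)$\Rightarrow$(c). Let $x\in\pi_0D$. Since $\eta$ is cofibrant and $D$ is fibrant, $x$ and the unit $1$ are represented by maps $\eta_a\to D$ and $\eta_c\to D$. Extend these along $s$. The class $y$ of the leaf $b$ in the resulting corolla satisfies $xy=1$, by the definition of $\mu_2$.

(c)$\Rightarrow$(d). Let $j$ be the horn of $C_n$ which omits the last leaf, where $n\geq1$. Its domain is the disjoint union of the other leaves and the root. Put $X=\Map(\eta,D)$ and represent $\mu_n$ by a map of Kan complexes. By the definition of $\mu_n$, the map $\Map(j,D)$ is isomorphic in $\Ho(\sSet)$ to the shear map
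\[
(\mathrm{pr},\mu_n)\colon X^{n-1}\times X\longrightarrow X^{n-1}\times X .
\]
This is a map between Kan fibrations over $X^{n-1}$, so it suffices to show that it is a weak equivalence on each fibre. By Lemma \ref{monoid}, on the fibre over a vertex $(x_1,\dots,x_{n-1})$ it is homotopic to multiplication by the class $g=x_1\cdots x_{n-1}\in\pi_0X$. Multiplication by $g^{-1}$ is a homotopy inverse.

(d)$\Rightarrow$(a). The case $j=s$ says that $D$ is $s$-local.

The last assertion follows from (a)$\Rightarrow$(d) and the description of the weak equivalences in Theorem \ref{localization}(1).
\end{proof}

\section{Proof of Theorem \ref{fibrant}, part II: larger trees}\label{partII}

The only combinatorics we need is the following form of the dendroidal identities \cite[Section 2.2.3]{Moe10}. It is well known, and we include a proof.

\begin{lemma}\label{diamond}
A subface $K$ of codimension two of a tree $T$ lies in exactly two faces of $T$. Consequently a horn $\Lambda^P[T]$ contains every subface of $T$ except $T$ and $P$.
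\end{lemma}

\begin{proof}
Suppose first that $T$ has two vertices, joined by $e$. Then $K$ is an edge. The edge $e$ lies in the two outer faces only, and any other edge lies in $\partial_eT$ and in exactly one outer face.

Otherwise $K$ has a vertex. It arises from a subtree $S$ by contracting a set $I$ of inner edges. If $W$ is the set of vertices of $T$ outside $S$, then $|I|+|W|=2$. A face $\partial_vT$ contains $K$ if and only if $v\in W$. A face $\partial_eT$ contains $K$ if and only if $e$ is not an edge of $K$, which means that $e\in I$ or that both ends of $e$ are in $W$.

Each connected component of $W$ is joined to $S$ by exactly one edge. So if $W$ consists of two adjacent vertices, then exactly one of them is outer and exactly one edge has both ends in $W$. In all other cases every vertex of $W$ is outer and no edge has both ends in $W$. Either way, $K$ lies in $|I|+|W|=2$ faces.

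For the last assertion, a subface of codimension at least two lies in one of codimension two, and hence in a face other than $P$.
\end{proof}

\begin{proposition}\label{prop2}
Every horn inclusion $\Lambda^P[T]\to\Omega[T]$ is a stable trivial cofibration. In particular, every stably fibrant dendroidal set is fully Kan.
\end{proposition}

\begin{proof}
We use induction on the number of vertices of $T$. Horns other than root horns are covered by Theorem \ref{covariant}, and root horns of corollas by Proposition \ref{prop1}. So let $\Lambda^P[T]$ be the root horn of a tree with at least two vertices.

Choose any face $K$ of $P$, and let $Q$ be the second face of $T$ which contains $K$. By Lemma \ref{diamond}, the subfaces containing $K$ are $K$, $P$, $Q$ and $T$. The remaining subfaces form a downward closed set, and so define a subobject $A\subset\Omega[T]$. The description of horns in the same lemma, applied to $T$, $P$ and $Q$, gives
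\begin{align*}
A\cap\Omega[Q]&=\Lambda^K[Q], & A\cup\Omega[Q]&=\Lambda^P[T],\\
A\cap\Omega[P]&=\Lambda^K[P], & A\cup\Omega[P]&=\Lambda^Q[T].
\end{align*}
Consider the square of inclusions
\[
\xymatrix{
A\ar[r]\ar[d] & \Lambda^Q[T]\ar[d]\\
\Lambda^P[T]\ar[r] & \Omega[T].
}
\]
The left map is a pushout of $\Lambda^K[Q]\to\Omega[Q]$, and the top map is a pushout of $\Lambda^K[P]\to\Omega[P]$. Both are stable trivial cofibrations by induction. Since $T$ has only one root horn and $Q\neq P$, the right map is a covariant equivalence. By two-out-of-three, the bottom map is a stable equivalence. It is also a normal monomorphism.
\end{proof}

This completes the proof of Theorem \ref{fibrant}, and with it the proof of the main theorem. We end with the description of fibrations which Ba\v{s}i\'c \cite{Bas15,Bas18} derived from his pushout-product theorem. It also follows directly from the above.

\begin{corollary}
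A map $f$ between fully Kan dendroidal sets is a stable fibration if and only if it has the right lifting property for all horn inclusions.
\end{corollary}

\begin{proof}
A stable fibration has this property by Proposition \ref{prop2}. Conversely, if $f$ has it, then $f$ lifts against inner horns and $i^*f$ is a Kan fibration. By Theorem \ref{CM}, $f$ is a Cisinski--Moerdijk fibration. Its source and target are stably fibrant, and a left Bousfield localization does not change the fibrations between its fibrant objects \cite[Proposition 3.3.16]{Hir03}.
\end{proof}

\end{document}
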